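\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\dif}{{\rm d}}
\newcommand{\Hess}{{\sf Hess}\,}
\newcommand{\ns}{{\sf n}}
\newcommand{\zs}{{\sf z}}
\newcommand{\uU}{\underline U}
\newcommand{\uv}{\underline v}
\newcommand{\unu}{\underline\nu}
\newcommand{\Lin}{\mathscr A}
\newcommand{\Pot}{\mathscr U}
\newcommand{\Kin}{\mathscr K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\be}{{\bf e}}
\newcommand{\bmm}{{\bf m}}

\title{A necessary and sufficient condition for the co-periodic stability\\ of periodic waves in some Hamiltonian PDEs}
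\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic traveling waves of systems of $N=1$ or $2$ Hamiltonian PDEs, among which the quasilinear Korteweg--de Vries equation and the Euler--Korteweg system. Benzoni-Gavage, Mietka and Rodrigues related their co-periodic stability to the negative signature $\ns$ of the Hessian of the action $\Theta$. Under two nondegeneracy assumptions, a wave is orbitally stable if $\ns=N$ and spectrally unstable if $\ns-N$ is odd. We turn these criteria into an equivalence. For every wave, the unstable co-periodic eigenvalues are real, and there are exactly $\ns-N$ of them. As soon as $\ns>N$, the wave is unstable for the nonlinear, quasilinear dynamics. For analytic nonlinearities we also settle all degenerate cases: a wave is (conditionally) orbitally stable if and only if $\Theta$ lies strictly above its tangent hyperplane along some two-dimensional surface through the parameters of the wave. This is in turn equivalent to the wave being a strict local minimizer of the constrained energy. An example shows that analyticity cannot be dropped from this characterization.
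\end{abstract}

\tableofcontents

\section{Introduction}

For solitary waves, the theory of Grillakis, Shatah and Strauss \cite{GSS} decides stability by the convexity of a function of the wave speed. Periodic waves depend on more parameters, and the known criteria leave some of them undecided, even for \emph{co-periodic} perturbations. Our purpose is to decide the remaining cases for systems
\begin{equation}\label{eq:sys}
\partial_tU=J\,\dif H(U),\qquad J=B\partial_x,\qquad H(U)=\int\mathscr H(U,U_x)\,\dif x .
\end{equation}
Here $U$ takes values in $\R^N$, and $\dif H$ is identified with the variational derivative. Either $N=1$, $U=v$, $B\neq0$ and $\mathscr H=\frac12\kappa(v)v_x^2+f(v)$, or $N=2$, $U=(v,u)$ and
\[
\mathscr H=\tfrac12\kappa(v)v_x^2+f(v)+f_1(v)u+\tfrac12\tau(v)u^2,\qquad
B^{-1}=\begin{pmatrix}b_0&b_1\\ b_1&0\end{pmatrix},\quad b_1\neq0 .
\]
The \emph{nonlinearities} $\kappa,f,f_1,\tau$ are smooth on an open interval $I$, with $\kappa,\tau>0$. With $e=\frac12\kappa(v)v_x^2+f(v)$, and ${\sf E}$ the Euler operator, the main examples are
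\[
\begin{array}{ll}
\text{(qKdV)}&\partial_tv=\partial_x{\sf E}e[v],\\[2pt]
\text{(EKL)}&\partial_tv=\partial_xu,\qquad\partial_tu=\partial_x{\sf E}e[v],\\[2pt]
\text{(EKE)}&\partial_tv+\partial_x(vu)=0,\qquad\partial_tu+u\partial_xu+\partial_x{\sf E}e[v]=0 .
\end{array}
\]
The last two are the Euler--Korteweg system in mass Lagrangian and in Eulerian coordinates.

Periodic waves of \eqref{eq:sys} depend on $N+2$ parameters $(\mu,\lambda,c)$, and so does their abbreviated action $\Theta$. Let $\ns$ denote the negative signature. Extending work of Johnson \cite{J} and of Bronski, Johnson and Kapitula \cite{BJK} on generalized KdV equations, Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} proved that, when $\Theta_{\mu\mu}\neq0$ and $\det\Hess\Theta\neq0$,
\begin{itemize}
\item the wave is conditionally orbitally stable if $\ns(\Hess\Theta)=N$;
\item the wave is spectrally unstable if $\ns(\Hess\Theta)-N$ is odd.
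\end{itemize}
In \cite{BMR2} they call this a pseudo-alternative, and show that it becomes a true one in the harmonic and soliton limits. In general it leaves three questions open.

The first is the case $\ns(\Hess\Theta)=N+2$. Index counts such as those of \cite{BJK,KD} add up unstable eigenvalues and imaginary eigenvalues of negative Krein signature, so they do not decide it. Because of this limitation to parity, Courant \cite{C} recently needed a separate argument for part of his instability result on long two-pulse waves. The second question is whether spectral instability implies nonlinear instability. This is known for semilinear equations \cite{JLL}, and is listed as open in \cite{C} for nonconstant $\kappa$. (Unstable manifolds for quasilinear PDEs are constructed, with applications to water waves, in the recent preprint \cite{UM}.) The third question concerns degenerate waves, for which the linearized equations may give no answer.

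We answer the first two questions for smooth nonlinearities, and the third for analytic ones. The starting point is that profiles are even and that the Hessian of the energy is nonnegative on odd functions. Near a wave, \eqref{eq:sys} therefore resembles a mechanical system, with even perturbations as positions and odd ones as momenta. Moreover, its potential fails to be coercive in at most \emph{two} directions.

Several ideas come from earlier work. That a separable linear Hamiltonian system with a nonnegative block has an exact count of real unstable eigenvalues is classical; see Grillakis \cite{G}, and Lin and Zeng \cite{LZ} for a general version. For ODEs with two degrees of freedom and an analytic potential, the converse of the Lagrange--Dirichlet theorem is due to Palamodov \cite{P}, Taliaferro \cite{T}, and Laloy and Peiffer \cite{LP}. We borrow from that literature the use of vector fields adapted to the potential. Degenerate solitary waves with one critical direction were treated in \cite{CP,Ma}. Our high-order estimate iterates a remark of Mietka \cite{Mi}, who suggests evaluating the Hessian of the energy on $\partial_tv$. The main additional difficulty is that a solution of a quasilinear equation might lose its regularity before it has moved away from the wave. We rule this out by constructing solutions that escape at a controlled speed.

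The results are stated in Section~\ref{s:main}. Section~\ref{s:spec} deals with the spectrum, Section~\ref{s:stab} with orbital stability, and Section~\ref{s:inst} with orbital instability. Examples are given in Section~\ref{s:ex}. Two auxiliary lemmas are proved in the Appendix.

\section{Summary of main results}\label{s:main}

Let $Q(U)=\frac12U\cdot B^{-1}U$ be the impulse, and let $\nu=(\mu,\lambda,c)\in\R\times\R^N\times\R$. Completing the square in $u$ defines functions $P$ and $g$ by
\begin{equation}\label{eq:square}
\mathscr H+cQ-\lambda\cdot U+\mu=\tfrac12\kappa(v)v_x^2+P(v;\nu)+\tfrac12\tau(v)\big(u-g(v;\nu)\big)^2 .
\end{equation}
Here and below, terms involving the second component are dropped when $N=1$. Profiles of waves of speed $c$ solve
\begin{equation}\label{eq:prof}
u=g(v;\nu),\qquad\kappa v_{xx}+\tfrac12\kappa'v_x^2=P'(v;\nu),\qquad\tfrac12\kappa v_x^2=P(v;\nu).
\end{equation}
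We fix any nonconstant periodic profile $\uU$, with parameters $\unu$ and least period $\Xi$. Its component $\uv$ oscillates between two consecutive simple zeros $v_-<v_+$ of $P$. These persist for $\nu$ near $\unu$, so that $\uU$ belongs to a smooth family of profiles $U^\nu$, of periods $\Xi(\nu)$. Their action is
\[
\Theta(\nu)=2\int_{v_-(\nu)}^{v_+(\nu)}\sqrt{2\kappa(v)P(v;\nu)}\,\dif v .
\]

All functions are now defined on $\R/\Xi\Z$. We set $\HH^m=H^{m+1}$ if $N=1$ and $\HH^m=H^{m+1}\times H^m$ if $N=2$, with norm $\|\cdot\|_m$. The \emph{energy space} is $\HH=\HH^0$, with norm $\|\cdot\|$. The functional $H$ is smooth on the open subset of $\HH$ where $v$ takes values in $I$. It is analytic there if the nonlinearities are, because $H^1$ is a Banach algebra. Let $A$ be the Hessian of $H+\underline c\int Q$ at $\uU$, and let $\Lin=JA$ be the linearized operator. Its co-periodic spectrum consists of eigenvalues.

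\paragraph{Necessary and sufficient condition for spectral, co-periodic stability.}

\begin{theorem}\label{th:spec}
The nonzero eigenvalues of $\Lin$ are semisimple, and are real or purely imaginary. The number of positive ones, counted with multiplicity, is
\[
\ns(\Hess\Theta(\unu))-N\in\{0,1,2\}.
\]
In particular, the wave is spectrally stable to co-periodic perturbations if and only if $\ns(\Hess\Theta(\unu))=N$.
\end{theorem}

\paragraph{Necessary and sufficient condition for orbital, co-periodic stability.}
We call the wave \emph{orbitally stable} if for all $\varepsilon>0$ there is $\eta>0$ with the following property. Every solution $U\in C([0,T);\HH)$ that conserves $H$, $\int U$, $\int Q$ and has $\|U(0)-\uU\|\le\eta$ satisfies
\[
\inf_s\|U(t)-\uU(\cdot+s)\|\le\varepsilon\qquad\text{for all }t\in[0,T).
\]
As in \cite{BMR}, this notion is conditional: global existence is not asserted. The conservation laws hold automatically for solutions continuous in $\HH^3$.

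We call the wave \emph{strongly unstable} if for every $m$ there is $\varepsilon_0>0$ such that, for all $\eta>0$, some solution $U\in C([0,T];\HH^m)$ satisfies
\[
\|U(0)-\uU\|_m\le\eta,\qquad\inf_s\|U(T)-\uU(\cdot+s)\|_{L^2}\ge\varepsilon_0 .
\]
Thus blow-up does not count as instability. To produce such solutions we need local existence, in the following form.
\begin{itemize}
\item[{\bf(W)}] For every large integer $m$ there are $T_0>0$ and a ball about $\uU$ in $\HH^m$ such that each datum in this ball with the same mean as $\uU$ gives rise to a solution in $C([0,T_0];\HH^m)$.
\end{itemize}
This holds for our three examples. Existence on the circle in high Sobolev spaces, for a time controlled by the norm of the datum, is proved in \cite{I} for (qKdV). (One subtracts the mean and modifies $\kappa,f$ away from the range of $\uv$.) For (EKE) it is \cite[Theorem~1.1]{BMM}, where the time also depends on a lower bound for the density. It passes to (EKL) through the mass Lagrangian change of coordinates, after adding a constant to $v$ if necessary.

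Our criterion bears on the height of $\Theta$ above its tangent hyperplane,
\[
\Delta(\nu)=\Theta(\nu)-\Theta(\unu)-\nabla\Theta(\unu)\cdot(\nu-\unu).
\]
\begin{itemize}
\item[{\bf(C)}] There is a smooth two-dimensional surface $\Sigma\subset\R^{N+2}$ through $\unu$ such that $\Delta>0$ on $\Sigma\setminus\{\unu\}$.
\end{itemize}
If $\Hess\Theta(\unu)$ is nonsingular, (C) says that it has two positive eigenvalues, that is, $\ns(\Hess\Theta(\unu))=N$.

\begin{theorem}\label{th:smooth}
If {\rm(C)} holds, the wave is orbitally stable. If $\ns(\Hess\Theta(\unu))\neq N$ and {\rm(W)} holds, the wave is strongly unstable.
\end{theorem}

Theorem~\ref{th:smooth} is a dichotomy whenever $\det\Hess\Theta(\unu)\ne0$, and it needs no assumption on $\Theta_{\mu\mu}$. Our main result dispenses with the determinant as well.

\begin{theorem}\label{th:main}
Assume {\rm(W)} and that the nonlinearities are real analytic. For any nonconstant periodic wave, the following are equivalent:
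\begin{itemize}
\item[\rm(i)] the wave is orbitally stable;
\item[\rm(ii)] condition {\rm(C)} holds;
\item[\rm(iii)] up to translations, $\uU$ is a strict local minimizer of $H$ in $\HH$ at fixed $\int U$ and $\int Q(U)$.
\end{itemize}
If they fail, the wave is strongly unstable.
\end{theorem}

\begin{remark}
By \cite[\S5.2]{BMR}, corresponding waves of (EKE) and (EKL) have the same action, up to a signed permutation of the parameters. For analytic nonlinearities, they are therefore orbitally stable in one formulation exactly when they are in the other.
\end{remark}

\section{Co-periodic, spectral stability}\label{s:spec}

\subsection{General setting}

We translate the profiles so that $v^\nu(0)=v_-(\nu)$. They are then even. With $l=\Xi/2$, we have $\uv_x>0$ on $(0,l)$, and $\uv_{xx}$ is nonzero at $0$ and $l$. Let $\HH_e$ and $\HH_o$ be the subspaces of $\HH$ where all components are even, respectively odd. They are $A$-orthogonal. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. By \eqref{eq:square}, for $Y=(h,k)$,
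\begin{equation}\label{eq:A}
\langle AY,Y\rangle=\langle Lh,h\rangle+\int\tau(\uv)\big(k-g'(\uv)h\big)^2,\qquad L=-\partial_xK\partial_x+K_0 ,
\end{equation}
where $K=\kappa(\uv)$ and $K_0$ are smooth and even, and $L\uv_x=0$.

The form $A$ is the sum of a coercive form and a compact one. Hence it is coercive on any closed subspace on which it is positive definite. Since $\uv_x$ is a positive Dirichlet eigenfunction of $L$ on $(0,l)$, it is the ground state. So $A$ is nonnegative on $\HH_o$ with kernel $\R\uU_x$, and
\begin{equation}\label{eq:odd}
A\text{ is coercive on }\cT_o=\{Y\in\HH_o;\ \langle Y,\uU_x\rangle=0\}.
\end{equation}
The tangent space to the constraints is
\[
\cT=\Big\{Y\in\HH;\ \int Y=0,\ \langle B^{-1}\uU,Y\rangle=0\Big\}=\cT_e\oplus\HH_o,\qquad\cT_e=\cT\cap\HH_e .
\]

\subsection{The signature of the action}

Let $\zs$ denote the nullity of a quadratic form. The following identity is proved in \cite{BMR} for nondegenerate waves. We remove that restriction by treating the period as an unknown.

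\begin{proposition}\label{pr:index}
We have $\ns(A_{|\cT_e})=\ns(\Hess\Theta(\unu))-N$ and $\zs(A_{|\cT_e})=\zs(\Hess\Theta(\unu))$. In particular,
\[
d:=\ns(A_{|\cT_e})+\zs(A_{|\cT_e})\le2 .
\]
\end{proposition}

\begin{proof}
We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] If $\mathfrak b$ is a quadratic form and $M$ a linear map onto $\R^j$, then the form $(\xi,\zeta)\mapsto\mathfrak b[\xi]+2\zeta\cdot M\xi$ has negative signature $\ns(\mathfrak b_{|\ker M})+j$ and nullity $\zs(\mathfrak b_{|\ker M})$.
\end{itemize}
Indeed, if $\xi_0$ is a projection of $\xi$ on $\ker M$, then $\mathfrak b[\xi]=\mathfrak b[\xi_0]+2\Lambda\xi\cdot M\xi$ with $\Lambda$ linear, and $\Lambda\xi$ can be absorbed in $\zeta$.

\paragraph{Step 1.} The action with free period.

A pair $\xi=(\ell,U)\in(0,\infty)\times\HH_e$ represents the function $U(\cdot/\ell)$, of period $\ell\Xi$. We set
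\begin{align*}
\bmm(\xi)&=\ell\int\big(1,-U,Q(U)\big),\\
\cF(\xi,\nu)&=\ell\int\mathscr H(U,U_x/\ell)+\nu\cdot\bmm(\xi)
=\int\Big(\frac{\kappa v_x^2}{2\ell}+\ell P+\frac{\ell\tau}2(u-g)^2\Big).
\end{align*}
Let $\xi(\nu)$ represent $U^\nu$, and $\underline\xi=(1,\uU)$. By \eqref{eq:prof}, $\xi(\nu)$ is a critical point of $\cF(\cdot,\nu)$ with critical value $\Theta(\nu)$. Hence $\nabla\Theta(\nu)=\bmm(\xi(\nu))$. The Hessian $\cQ$ of $\cF(\cdot,\unu)$ at $\underline\xi$ is
\[
\cQ[s,Y]=\langle AY,Y\rangle+4s\int P'(\uv)h+s^2\int K\uv_x^2 .
\]

\paragraph{Step 2.} The form $\cQ$ is nondegenerate, and $\ns(\cQ)=2$.

Identify even functions with functions on $(0,l)$, and let $\mathfrak a[h]=\int_0^l(Kh_x^2+K_0h^2)$. The function $y=x\uv_x$ satisfies $Ly=-2P'(\uv)$, $y(l)=y_x(0)=0$ and $y_x(l)=l\uv_{xx}(l)$. With $k_0=lK(l)\uv_{xx}(l)\ne0$, integration by parts gives
\[
\mathfrak a(y,h)=-2\int_0^lP'(\uv)h+k_0h(l),\qquad
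\mathfrak a[y]=2\int_0^lP(\uv)=\int_0^lK\uv_x^2 .
\]
In terms of $\tilde h=h-sy$ and $\tilde k=k-g'(\uv)h$ we thus have
\[
\tfrac12\cQ=\mathfrak a[\tilde h]+2k_0s\,\tilde h(l)+\int_0^l\tau\tilde k^2 .
\]
By $(*)$, it suffices to show that $\mathfrak a$ is nondegenerate, with negative signature one, on $\{h\in H^1(0,l);\ h(l)=0\}$. An element of its kernel solves $Lh=0$ and $h(l)=h_x(0)=0$. It is then a multiple of $\uv_x$, hence zero because $\uv_{xx}(0)\neq0$. The form is not nonnegative, for otherwise the isotropic vector $\uv_x$ would be in its kernel. It is nonnegative on the hyperplane $h(0)=0$. This proves the claim.

\paragraph{Conclusion.} The function
\begin{equation}\label{eq:G}
\cG(\xi,\nu)=\cF(\xi,\nu)-\nu\cdot\bmm(\underline\xi)-H(\uU)
\end{equation}
is critical at $(\underline\xi,\unu)$, and $\cG(\xi(\nu),\nu)=\Delta(\nu)$. Its Hessian is $\cQ[\dot\xi]+2\dot\nu\cdot M\dot\xi$, where $M=\dif\bmm(\underline\xi)$. The map $M$ is onto because $\uU$ is not constant, and $\ker M=\{0\}\times\cT_e$. By $(*)$, this Hessian has negative signature $\ns(A_{|\cT_e})+N+2$ and nullity $\zs(A_{|\cT_e})$. In the variables $(\xi-\xi(\nu),\nu)$ it is $\cQ\oplus\Hess\Theta$. Step 2 now gives both identities. Finally $d\le2$ because $\Hess\Theta$ has size $N+2$.
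\end{proof}

\subsection{Proof of Theorem \ref{th:spec}}\label{ss:modes}

For $Y$ of zero mean, let $J^{-1}Y=B^{-1}\partial_x^{-1}Y$, with the primitive of zero mean. The form $\omega(Y,Z)=\langle J^{-1}Y,Z\rangle$ is skew-symmetric on functions of zero mean. It vanishes when $Y$ and $Z$ have the same parity, and $\omega(JG,Z)=\langle G,Z\rangle$ for $Z$ of zero mean. In particular $\omega(\uU_x,\cdot)=0$ on $\cT$.

By \eqref{eq:odd}, there is a compact operator $S:\cT_e\to\cT_o$ such that $\langle AS\psi,Y\rangle=\omega(\psi,Y)$ for $Y\in\cT_o$. Both sides vanish if $Y$ is even or equal to $\uU_x$, so $AS\psi=J^{-1}\psi$. Thus $\mathfrak m(\psi,\psi')=\langle AS\psi,S\psi'\rangle$ is a compact, positive definite form on $\cT_e$.

For large $C$, the form $A+C\mathfrak m$ is coercive on $\cT_e$. Otherwise there would be unit vectors converging weakly to zero along which $\limsup\langle AY,Y\rangle\le0$, contradicting \eqref{eq:A}. The spectral theorem therefore gives a complete, $\mathfrak m$-orthonormal system $(\psi_i)$ in $\cT_e$ and numbers $\alpha_1\le\alpha_2\le\cdots\to+\infty$ with $\langle A\psi_i,\cdot\rangle=\alpha_i\mathfrak m(\psi_i,\cdot)$ on $\cT_e$. Exactly $\ns(A_{|\cT_e})$ of the $\alpha_i$ are negative, and exactly $d$ are nonpositive. We set
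\[
\chi_i=S\psi_i,\qquad\fq_i(Y)=-\omega(\chi_i,Y),\qquad\fp_i(Y)=\omega(\psi_i,Y)=\langle A\chi_i,Y\rangle .
\]
The $\chi_i$ are $A$-orthonormal, and $\fq_i=\mathfrak m(\psi_i,\cdot)$ on $\cT_e$. So $A\psi_i+\alpha_iJ^{-1}\chi_i$ annihilates $\cT$, and is a combination of constants and $B^{-1}\uU$. For some real $\gamma_i$ it follows that
\[
\Lin\chi_i=\psi_i,\qquad\Lin\psi_i=-\alpha_i\chi_i+\gamma_i\uU_x .
\]
These ODEs show that $\psi_i$ and $\chi_i$ are smooth. If $z\ne0$ and $z^2=-\alpha_i$, then $\psi_i+z\chi_i+z^{-1}\gamma_i\uU_x$ is an eigenfunction of $\Lin$ for $z$. Hence $\dim\ker(\Lin-z)\ge\#\{i;\ \alpha_i=-z^2\}$.

Conversely, let $E_z$ be the generalized eigenspace of some $z\neq0$. It lies in the range of $\Lin$, hence in the complexification of $\cT$. There we have
\[
\fq_i(\Lin Y)=\fp_i(Y),\qquad\fp_i(\Lin Y)=-\alpha_i\fq_i(Y).
\]
So $(\fq_i,\fp_i)$ maps $E_z$ into the generalized eigenspace of $\left(\begin{smallmatrix}0&1\\-\alpha_i&0\end{smallmatrix}\right)$ for $z$. Thus $\fp_i=z\fq_i$ on $E_z$, and both vanish unless $\alpha_i=-z^2$.

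Suppose that $Y\in E_z$ and all $\fq_i(Y)$ vanish. Then all $\fq_i(\Lin Y)$ vanish too, so $Y$ and $\Lin Y$ are odd by completeness. Since $\Lin$ reverses parity, $\Lin Y=0$, and so $Y=0$. Therefore $\dim E_z\le\#\{i;\ \alpha_i=-z^2\}$. Together with Proposition~\ref{pr:index}, this proves the theorem.\qed

\section{Co-periodic, orbital stability}\label{s:stab}

\subsection{The reduced potential}\label{ss:red}

The translates of $\uU$ form a smooth, embedded closed curve in $L^2$. Any $U$ close to this curve has a unique translate $V$ close to $\uU$ with $\langle V,\uU_x\rangle=0$. The shift depends smoothly on $U$, and $\|V-\uU\|_{L^2}$ is the $L^2$ distance from $U$ to the curve. Near $\uU$ we consider the manifold
\[
\cM=\Big\{V\in\HH;\ \int V=\int\uU,\ \int Q(V)=\int Q(\uU),\ \langle V,\uU_x\rangle=0\Big\},
\]
and on it the coordinates $q=\fq(V-\uU)\in\R^d$, where $\fq=(\fq_1,\dots,\fq_d)$. Note that
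\begin{equation}\label{eq:qL2}
|q|\le C\|V-\uU\|_{L^2}.
\end{equation}

The form $A$ is coercive on $\cT_+=(\cT_e\oplus\cT_o)\cap\ker\fq$. By the implicit function theorem, for small $q$ the restriction of $H$ to the corresponding fiber of $\cM$ has a unique critical point $\Phi(q)$ near $\uU$. It is even, by uniqueness. We define the \emph{reduced potential}
\[
\Pot(q)=H(\Phi(q))-H(\uU).
\]
It is smooth, and analytic if the nonlinearities are. There are smooth multipliers $c(q),\lambda(q)$ such that $F_q(V)=H(V)+c(q)\int Q(V)-\lambda(q)\cdot\int V$ satisfies
\begin{equation}\label{eq:mult}
\dif F_q(\Phi(q))=\sum_{i\le d}\partial_i\Pot(q)\,\fq_i .
\end{equation}
Indeed, the multiplier of $\uU_x$ vanishes by parity, and that of $\fq_i$ is found by testing against $\partial_i\Phi$. Equation \eqref{eq:mult} is an ODE with a smooth source, so $\Phi$ is a smooth map into every $\HH^m$.

Let $A_q=\dif^2F_q(\Phi(q))$. Differentiating \eqref{eq:mult} gives
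\begin{equation}\label{eq:dmult}
A_q\partial_i\Phi=-\partial_ic\;B^{-1}\Phi+\partial_i\lambda+\sum_{j\le d}\partial^2_{ij}\Pot\;\fq_j .
\end{equation}
So $\partial_i\Phi(0)-\psi_i$ belongs to $\cT_+$ and is $A$-orthogonal to it. Consequently
\begin{equation}\label{eq:U2}
\partial_i\Phi(0)=\psi_i,\qquad\Pot(q)=\tfrac12\sum_{i\le d}\alpha_iq_i^2+O(|q|^3).
\end{equation}

For $V\in\cM$ we write $V=\Phi(q)+w$, $R=|q|+\|w\|$, and
\begin{equation}\label{eq:energy}
H(V)-H(\uU)=\Pot(q)+\Kin .
\end{equation}
The constraints read
\begin{equation}\label{eq:w}
\int w=0,\qquad\fq(w)=0,\qquad\langle w,\uU_x\rangle=0,\qquad\langle B^{-1}\Phi,w\rangle=-\int Q(w).
\end{equation}
Hence $w$ is within $O(R\|w\|)$ of $\cT_+$. We have $\Kin=F_q(V)-F_q(\Phi)$, and $\dif F_q(\Phi)w=0$ by \eqref{eq:mult}. Taylor's formula gives
\begin{equation}\label{eq:K}
\Kin=\tfrac12\langle Aw,w\rangle+O(R\|w\|^2),\qquad C^{-1}\|w\|^2\le\Kin\le C\|w\|^2 .
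\end{equation}
In particular, property (iii) of Theorem~\ref{th:main} holds if and only if $\Pot$ has a strict local minimum at $0$. By convention this is the case when $d=0$.

\begin{proposition}\label{pr:well}
Assume that $0\in\R^d$ has arbitrarily small open neighborhoods $O$ such that $\Pot>0$ on $\partial O$. Then the wave is orbitally stable.
\end{proposition}

\begin{proof}
Let $U$ be a solution as in the definition, and $V(t)$ the translate of $U(t)$ defined above. The map $(\int V,\int Q(V))$ is a submersion at $\uU$ on the hyperplane $\langle V,\uU_x\rangle=0$. So, as long as $V$ stays in a fixed neighborhood of $\uU$, there is a continuous path $V'(t)\in\cM$ with $\|V'-V\|\le C\eta$. Its coordinates satisfy $\Pot(q)+\Kin\le C\eta$. Given $O$, for small $\eta$ the point $q$ starts in $O$ and cannot reach $\partial O$. By \eqref{eq:K},
\[
\|V-\uU\|\le C\big(\operatorname{diam}O+\sup\nolimits_O|\Pot|^{1/2}+\eta^{1/2}\big).
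\]
Choosing first $O$ and then $\eta$ small, we conclude by continuity.
\end{proof}

\subsection{Connection with the action}

We show that $\Pot$ and $\Delta$ are two finite-dimensional reductions of the same function. The following lemma, proved in Appendix~\ref{a:red}, compares such reductions.

\begin{lemma}\label{le:red}
Let $\cG$ be smooth near the origin of a Hilbert space, with $\cG(0)=0$, $\dif\cG(0)=0$, and a Fredholm Hessian of nullity $d$. For $i=1,2$, let $Z_i$ be a smooth immersion of a neighborhood of $0\in\R^d$, with $Z_i(0)=0$, such that $\varphi_i=\cG\circ Z_i$ satisfies
\[
\varphi_i(k)=O(|k|^3),\qquad\|\dif\cG(Z_i(k))\|\le C|\nabla\varphi_i(k)| .
\]
Then, after local changes of coordinates in $\R^d$, the functions $\varphi_1$ and $\varphi_2$ have the same critical points near $0$ and agree at those points. If one of them has a strict local minimum at $0$, so does the other.
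\end{lemma}

\begin{proposition}\label{pr:C}
Condition {\rm(C)} holds if and only if $\Pot$ has a strict local minimum at $0$.
\end{proposition}

\begin{proof}
If (C) holds, $\Hess\Theta(\unu)$ is nonnegative on the tangent plane of $\Sigma$. If $\Pot$ has a minimum, no $\alpha_i$ is negative. In both cases $\ns(\Hess\Theta(\unu))=N$ by Proposition~\ref{pr:index}, so we may assume this. Then $d=\zs(\Hess\Theta(\unu))$ and $\Pot=O(|q|^3)$.

The Morse lemma with parameters gives local coordinates $(y_-,y_+,k)\in\R^N\times\R^{2-d}\times\R^d$, centered at $\unu$, in which
\[
\Delta=-|y_-|^2+|y_+|^2+\varphi_1(k),\qquad\varphi_1=O(|k|^3).
\]
If $\varphi_1$ has a strict minimum at $0$, then (C) holds with $\Sigma=\{y_-=0\}$. Conversely, the tangent plane of a surface as in (C) meets the $y_-$ space trivially. The surface is then a graph over $(y_+,k)$, and its points with $y_+=0$ show that $\varphi_1(k)>0$ for small $k\neq0$.

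We now apply Lemma~\ref{le:red} to the function $\cG$ in \eqref{eq:G}. Let $\nu(k)$ be the point with coordinates $(0,0,k)$, and let $Z_1(k)=(\xi(\nu(k)),\nu(k))$. Then $\cG\circ Z_1=\varphi_1$ and $\dif\cG(Z_1)=(0,\nabla\Delta(\nu(k)))=O(|\nabla\varphi_1|)$. Next let
\[
Z_2(q)=\big((1,\Phi(q)),(\mu(q),\lambda(q),c(q))\big),
\]
with $\mu(q)$ chosen so that $\partial_\ell\cG=0$. This is possible because $\partial_\ell\cG$ is affine in $\mu$ with slope $\Xi$. Then $\cG\circ Z_2=\Pot$, $\partial_\nu\cG(Z_2)=0$, and $\partial_U\cG(Z_2)=O(|\nabla\Pot|)$ by \eqref{eq:mult}. The lemma concludes the proof.
\end{proof}

Propositions \ref{pr:well} and \ref{pr:C} prove the first part of Theorem~\ref{th:smooth}, and (ii)$\Leftrightarrow$(iii)$\Rightarrow$(i) in Theorem~\ref{th:main}.

\section{Co-periodic, orbital instability}\label{s:inst}

Let $r=3$ if $N=1$ and $r=2$ if $N=2$, and let $\|\cdot\|_-$ be the norm of $(H^{-2})^N$. Near $\uU$, the map $J\dif H$ is smooth from $\HH^{j+r}$ to $\HH^j$ for all $j\ge0$, and from $\HH$ to $(H^{-2})^N$. It suffices to prove strong instability for $m=(n+1)r$ with $n\geq1$ large, and we fix such an $m$.

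We write solutions close to the orbit as $U(t,x)=V(t,x-s(t))$, with $\langle V,\uU_x\rangle=0$. Then
\begin{equation}\label{eq:V}
\partial_tV=\cX(V):=J\dif H(V)+\hat c(V)V_x,\qquad
\hat c(V)=-\frac{\langle J\dif H(V),\uU_x\rangle}{\langle V_x,\uU_x\rangle}.
\end{equation}
The function $\hat c$ is smooth near $\uU$ in $\HH$, and \eqref{eq:V} preserves $\cM$ and $H$.

\subsection{Reduced equations of motion}

For $V=\Phi(q)+w\in\cM$ we define momenta $p_i=\omega(\partial_i\Phi(q),w)$, $1\le i\le d$.

\begin{lemma}\label{le:motion}
Solutions of \eqref{eq:V} in $C([0,T];\HH^m\cap\cM)$ satisfy, as long as $R$ is small,
\begin{gather}
\dot q=p+O(R\|w\|),\qquad\dot p=-\nabla\Pot(q)+O(\|w\|^2),\label{eq:motion}\\
|p|^2\le2\Kin(1+CR),\qquad\|\partial_tV\|_-\le C\big(|\nabla\Pot(q)|+\|w\|\big).\label{eq:bessel}
\end{gather}
The constants do not depend on higher norms of $V$.
\end{lemma}

\begin{proof}
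By \eqref{eq:U2}, $p_i=\langle A\chi_i,w\rangle+O(R\|w\|)$. Bessel's inequality in $(\cT_+,A)$ and \eqref{eq:K} give the first bound in \eqref{eq:bessel}. Applying $J$ to \eqref{eq:mult}, and using $\langle\chi_i,\uU_x\rangle=0$, we find
\begin{equation}\label{eq:XPhi}
\hat c(\Phi(q))=c(q),\qquad\cX(\Phi(q))=-\sum_{i\le d}\partial_i\Pot(q)\chi_i .
\end{equation}
This gives the second bound, and also $\hat c(V)-c(q)=O(\|w\|)$.

Now $\partial_tV=J\big(\dif F_q(V)+(\hat c(V)-c(q))B^{-1}V\big)$. For $Z\in\HH$ of zero mean we deduce
\[
\omega(\partial_tV,Z)=\nabla\Pot\cdot\fq(Z)+\langle A_qw,Z\rangle+(\hat c(V)-c(q))\langle B^{-1}\Phi,Z\rangle+O(\|w\|^2\|Z\|).
\]
For $Z=\chi_i$ the left-hand side is $\dot q_i$, and the first and third terms vanish by parity. This is the equation for $q$.

For $Z=\partial_i\Phi$ the first term is $\partial_i\Pot$. The second is $O(\|w\|^2)$ by \eqref{eq:dmult} and \eqref{eq:w}. The third vanishes because $\int Q(\Phi)$ is constant. Since $\omega(\partial_i\Phi,\partial_j\Phi)=0$ by parity, and $\dot q=O(\|w\|)$,
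\[
\dot p_i=-\omega(\partial_tV,\partial_i\Phi)+\sum_j\dot q_j\,\omega(\partial^2_{ij}\Phi,w)=-\partial_i\Pot+O(\|w\|^2).\qedhere
\]
\end{proof}

We shall use the following initial data. Fix a smooth even $Z_0$ of zero mean with $\fq(Z_0)=0$ and $\langle B^{-1}\uU,Z_0\rangle=1$. For small $q^0,p^0\in\R^d$, the implicit function theorem and the relations $\langle B^{-1}\Phi,\chi_i\rangle=0$ give $\theta=O(|p^0|^2)$ such that
\begin{equation}\label{eq:data}
V^0=\Phi(q^0)+\sum_{i\le d}p_i^0\chi_i+\theta Z_0\in\cM .
\end{equation}
At $V^0$ we have $q=q^0$, $p=p^0+O(R|p^0|)$ and $\Kin=\frac12|p^0|^2(1+O(R))$. By \eqref{eq:XPhi},
\begin{equation}\label{eq:data2}
\|V^0-\uU\|_m\le C(|q^0|+|p^0|),\qquad\|\cX(V^0)\|_{m-r}\le C\big(|\nabla\Pot(q^0)|+|p^0|\big).
\end{equation}

\subsection{Persistence of regularity}

The next lemma controls the high norms, over arbitrarily long times, by a nondecreasing bound on the speed in a weak norm.

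\begin{lemma}\label{le:reg}
There are $\epsilon_*,C_*>0$ with the following property. Let $V\in C([0,T];\HH^m)$ solve \eqref{eq:V}, and let $\beta$ be positive, continuous and nondecreasing on $[0,T]$. Assume that $\|\partial_tV(0)\|_{m-r}\le\beta(0)$, that $\|\partial_tV\|_-\le\beta$, and that
\[
\|V(0)-\uU\|_m+\sup_{[0,T]}\|V-\uU\|+\beta(T)+\int_0^T\beta\le\epsilon_* .
\]
Then $\|V-\uU\|_m\le C_*(\beta+\|V-\uU\|)$ on $[0,T]$.
\end{lemma}

\begin{proof}
We first argue as long as $V$ stays in a small, fixed ball about $\uU$ in $\HH^m$. Let $c(t)=\hat c(V(t))$, let $A(t)$ be the Hessian of $H+c(t)\int Q$ at $V(t)$, and let $\Lin(t)=JA(t)$. We set
\[
W=\partial_tV,\qquad\sigma=\|W\|_{nr},\qquad Y=\Lin(t)^nW,\qquad E=\langle A(t)Y,Y\rangle .
\]

\paragraph{Step 1.} Elliptic estimates.

Up to operators bounded from $\HH^{j+r-1}$ to $\HH^j$, the operator $\Lin$ at $\uU$ is $h\mapsto-BKh_{xxx}$ if $N=1$, and $(h,k)\mapsto b_1^{-1}(\tau k_x,-Kh_{xxx})$ if $N=2$. By interpolation,
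\begin{equation}\label{eq:ell}
\|Z\|_{j+r}\le C(\|\Lin Z\|_j+\|Z\|_-),\qquad j\ge0 .
\end{equation}
By \eqref{eq:A} we also have $\|Z\|^2\le C\langle AZ,Z\rangle+C'\|Z\|_-^2$. We apply this to $\Lin^nW$, iterate \eqref{eq:ell}, and absorb intermediate norms by interpolation. The resulting bound is stable under small perturbations of the coefficients, so
\begin{equation}\label{eq:Ecoer}
\sigma^2\le CE+C'\|W\|_-^2,\qquad|E|\le C\sigma^2 .
\end{equation}
Moreover $W=\Lin(V-\uU)+O(\|V-\uU\|+\|V-\uU\|_m^2)$ in $\HH^{nr}$. By \eqref{eq:ell},
\begin{equation}\label{eq:Vm}
\|V-\uU\|_m\le C(\sigma+\|V-\uU\|).
\end{equation}

\paragraph{Step 2.} The bound $|\dot E|\le C\sigma^3$.

In this step $A$ and $\Lin$ stand for $A(t)$ and $\Lin(t)$. Differentiating \eqref{eq:V} in $t$ and in $x$ gives $\partial_tW=\Lin W+\dot cV_x$ and $\Lin V_x=W_x$. Therefore, in $(H^{-2})^N$,
\[
\partial_tY=JAY+F,\qquad F=\sum_{j=0}^{n-1}\Lin^j\dot\Lin\,\Lin^{n-1-j}W+\dot c\,\Lin^{n-1}W_x .
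\]
We have $|\dot c|\le C\sigma$. For $j\le n-1$, the operator $\dot\Lin=\dif^2(J\dif H)(V)(W,\cdot)+\dot c\,\partial_x$ maps $\HH^{(j+1)r}$ to $\HH^{jr}$ with norm $O(\sigma)$. Likewise $\dot A:\HH\to\HH'$ has norm $O(\sigma)$. So $Y$ and $F$ are continuous in $\HH$, with $\|Y\|\le C\sigma$ and $\|F\|\le C\sigma^2$. The bound then follows from
\begin{equation}\label{eq:Edot}
\dot E=\langle\dot AY,Y\rangle+2\langle AY,F\rangle .
\end{equation}

We justify \eqref{eq:Edot} by the classical mollification in time, denoted by a superscript $\epsilon$. Since $J(AY)^\epsilon=\partial_tY^\epsilon-F^\epsilon$ belongs to $\HH$, the function $(AY)^\epsilon$ is in $(H^1)^N$ and is orthogonal to $J(AY)^\epsilon$. Hence
\[
\frac{\dif}{\dif t}\langle AY^\epsilon,Y^\epsilon\rangle=\langle\dot AY^\epsilon,Y^\epsilon\rangle+2\langle(AY)^\epsilon,F^\epsilon\rangle+2\langle AY^\epsilon-(AY)^\epsilon,\partial_tY^\epsilon\rangle .
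\]
The last term is $O(\epsilon)\,o(1/\epsilon)$, because $A$ is Lipschitz and $Y$ is continuous in time. Letting $\epsilon\to0$ gives \eqref{eq:Edot}.

\paragraph{Conclusion.} By \eqref{eq:Ecoer} and Step 2, there is $C_0\ge1$ with
\[
\sigma(t)^2\le C_0\beta(t)^2+C_0\int_0^t\sigma^3 .
\]
If $\sigma^2\le4C_0\beta^2$ on $[0,t]$, the monotonicity of $\beta$ yields
\[
\sigma(t)^2\le C_0\beta(t)^2\big(1+8C_0^{3/2}\epsilon_*\big)\le2C_0\beta(t)^2
\]
for small $\epsilon_*$. By \eqref{eq:Vm}, $V(t)$ then lies in the ball of half the radius. By continuity these bounds hold on $[0,T]$, and \eqref{eq:Vm} gives the result.
\end{proof}

\subsection{Escaping solutions}

We need sets along which $q$ can travel. We call \emph{channel} an open set $D\subset\R^d$ with a smooth vector field $\be$ and a function $\rho$, equal either to $|q|$ or, after a rotation, to $q_1$, such that for some $\delta\in(0,1]$
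\begin{equation}\label{eq:channel}
0<\rho\le|q|\le C\rho,\qquad|\be-\nabla\rho|\le C\rho^\delta,\qquad|\dif\be|\le C/\rho\qquad\text{on }D .
\end{equation}
Rotations do not affect the form of \eqref{eq:motion}--\eqref{eq:bessel}. The next lemma, proved in Appendix~\ref{a:chan}, is where $d\le2$ is used.

\begin{lemma}\label{le:chan}
Let $d\in\{1,2\}$, and let $\Pot=O(|q|^2)$ be smooth near $0\in\R^d$.

{\rm(a)} Assume that $\Hess\Pot(0)$ has a negative eigenvalue, or that $\Pot$ is analytic and $0$ is not a local minimum. Then there are $a\ge2$, $c_0>0$ and a channel on which
\begin{gather*}
|\Pot|\le C\rho^a,\qquad|\nabla\Pot|\le C\rho^{a/2},\qquad
\be\cdot\nabla\Pot=a\Pot/\rho+O(\rho^{a-1+\delta}),\\
p\cdot(\dif\be)p\ge-C\rho^{\delta-1}|p|^2\quad\text{for all }p\in\R^d .
\end{gather*}
Near the origin, $\Pot>0$ on $\partial D\setminus\{0\}$. The channel contains points arbitrarily close to $0$ where $\Pot\le-c_0\rho^a$.

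{\rm(b)} Assume that $\Pot$ is analytic, nonnegative and not identically zero, and that its zero at the origin is not isolated. Then $d=2$, and there is a channel with $\rho=q_1$ in which the zero set of $\Pot$ is an arc $q_2=\gamma(q_1)$ issuing from the origin, and on which
\[
\be\cdot\nabla\Pot=0,\qquad p\cdot(\dif\be)p\le C\rho^{\delta-1}|p|^2\quad\text{for all }p\in\R^2 .
\]
\end{lemma}

\begin{proof}[End of the proofs of Theorems \ref{th:smooth} and \ref{th:main}]
If $\ns(\Hess\Theta(\unu))\ne N$, then Lemma~\ref{le:chan}(a) applies, by Proposition~\ref{pr:index} and \eqref{eq:U2}. If the nonlinearities are analytic and (iii) fails, then $d\ge1$ and either (a) applies, or (b) applies, or $\Pot\equiv0$. We prove strong instability in these three cases.

Below, $\rho_*$ is small and fixed, and $\rho_0\in(0,\rho_*)$ is arbitrarily small. Constants depend on neither. In each case we exhibit a function $\beta$ to which Lemma~\ref{le:reg} applies, by \eqref{eq:bessel} and \eqref{eq:data2}, as long as the solution exists and has not reached its target. The solution then stays in the ball of (W), so it can be continued until it reaches that target.

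\paragraph{Case (a).} We take the datum \eqref{eq:data} with
\[
q^0\in D,\qquad\rho(q^0)=\rho_0,\qquad\Pot(q^0)\le-c_0\rho_0^a,\qquad p^0=\sqrt{c_0}\,\rho_0^{a/2}\,\nabla\rho(q^0).
\]
The conserved quantity \eqref{eq:energy} is then negative, so $0\le\Kin<-\Pot(q)$. As long as $\rho\le\rho_*$, it follows by continuity that $q$ stays in $D$, with $|p|+\|w\|\le C\rho^{a/2}$ and $R\le C\rho$.

Let $\Pi=\be(q)\cdot p$. By \eqref{eq:bessel} and \eqref{eq:channel}, $-\Pot\ge\Kin\ge\frac12\Pi^2-C\rho^{a+\delta}$. Lemmas \ref{le:motion} and \ref{le:chan} then give
\begin{align*}
\dot\rho&=\Pi+O(\rho^{a/2+\delta}),\\
\dot\Pi&=p\cdot(\dif\be)p-\be\cdot\nabla\Pot+O(\rho^a)\ge\frac a{2\rho}\Pi^2-C\rho^{a-1+\delta}.
\end{align*}
For the normalized speed $\varpi=\rho^{-a/2}\Pi$ the leading terms cancel:
\[
\dot\varpi=\rho^{-a/2}\Big(\dot\Pi-\frac a{2\rho}\Pi\dot\rho\Big)\ge-C\rho^{a/2-1+\delta}.
\]
Initially $\varpi=\sqrt{c_0}+O(\rho_0^\delta)$. As long as $\varpi\ge\frac12\sqrt{c_0}$, we have
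\begin{equation}\label{eq:speed}
\dot\rho\ge\tfrac14\sqrt{c_0}\,\rho^{a/2}.
\end{equation}
Hence $\dot\varpi\ge-C\rho^{\delta-1}\dot\rho$, and $\varpi\ge\sqrt{c_0}-C\rho_*^\delta\ge\frac34\sqrt{c_0}$. So \eqref{eq:speed} persists as long as $\rho\le\rho_*$.

The function $\beta=C\rho^{a/2}$ is thus increasing, and $\int\beta\,\dif t\le C\rho_*$ by \eqref{eq:speed}. Lemma~\ref{le:reg} applies, and the solution reaches $\rho=\rho_*$ in finite time. By \eqref{eq:qL2}, its $L^2$ distance to the orbit is then at least $\rho_*/C$, whereas $\|V^0-\uU\|_m\le C\rho_0$.

\paragraph{Case (b).} Here the valley of $\Pot$ may narrow away from the origin, and could reflect an outgoing solution. We therefore build an incoming solution and reverse time.

We take $q^0=(\rho_*,\gamma(\rho_*))$ and $p^0=(-\epsilon,0)$, where $0<\epsilon\le\rho_0$ is small depending on $\rho_0$. Then $\Pot+\Kin\le\epsilon^2$. Since $\Pot\ge0$, we have $|\nabla\Pot|^2\le C\Pot$ near $0$, and so
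\[
|p|+\|w\|+|\nabla\Pot|\le C\epsilon .
\]
The channel contains a strip $\{\rho_0\le q_1\le\rho_*,\ |q_2-\gamma(q_1)|\le\eta_0\}$, and $\Pot$ has a positive lower bound on its upper and lower sides. For small $\epsilon$, the point $q$ cannot reach these sides. In the strip $R\le C\rho$, and $\Pi=-\be\cdot p$ satisfies
\[
\dot\rho=-\Pi+O(\rho^\delta\epsilon),\qquad\dot\Pi=-p\cdot(\dif\be)p+O(\epsilon^2)\ge-C\rho^{\delta-1}\epsilon^2 .
\]
Initially $\Pi=\epsilon(1+O(\rho_*^\delta))$. As long as $\Pi\ge\epsilon/2$, we have $\dot\rho\le-\epsilon/4$, whence $\Pi\ge\epsilon(1-C\rho_*^\delta)\ge3\epsilon/4$. So $\rho$ decreases to $\rho_0$ within a time $T\le4\rho_*/\epsilon$.

Lemma~\ref{le:reg} applies with $\beta=C\epsilon$, and gives $\|V(T)-\uU\|_m\le C\rho_0$. Now \eqref{eq:sys} is invariant under $(t,x)\mapsto(-t,-x)$, and $\uU$ is even. Hence $U(T-t,s(T)-x)$ is a solution that starts within $C\rho_0$ of $\uU$ in $\HH^m$, and ends at $L^2$ distance at least $\rho_*/C$ from the orbit.

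\paragraph{Case $\Pot\equiv0$.} We take $q^0=0$ and $p^0$ of arbitrarily small length $\epsilon$. Then $\|w\|\le C\epsilon$. By \eqref{eq:motion}, $|q|\le C\epsilon t$ and $|p-p^0|\le C\epsilon^2t$. For $t\le T=\rho_*/\epsilon$ this gives $\dot q=p^0+O(\epsilon(\rho_*+\epsilon))$. Lemma~\ref{le:reg} applies with $\beta=C\epsilon$, and $|q(T)|\ge\rho_*/2$.
\end{proof}

\section{Examples}\label{s:ex}

For (EKL) we have $Q=vu$ and $P=f+\mu-\lambda_1v-\frac12(\lambda_2-cv)^2$. We let $v$ take both signs, since it can be shifted by a constant.

\subsection{Waves with two unstable eigenvalues}

The case $\ns(\Hess\Theta)=N+2$ occurs already for polynomial, semilinear equations. Take (qKdV) with
\[
\kappa=1,\qquad f(v)=(1-v^2)\big(\epsilon+v^2(4v^2-1)^2\big),\qquad\epsilon>0,\qquad\unu=0 .
\]
Let $\vartheta\ge0$ be a cutoff supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$. As $\epsilon\to0$ the zeros $\pm1$ remain simple, so
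\[
\Hess\Theta[\dot\nu]=-2\int\vartheta(v)\,\frac{(\dot\mu-\dot\lambda v+\frac12\dot cv^2)^2}{(2f(v))^{3/2}}\,\dif v+O(|\dot\nu|^2)
\]
uniformly in $\epsilon$. A nonzero quadratic polynomial cannot vanish at all three points $0,\pm\frac12$. The integral therefore increases to $+\infty$ as $\epsilon\downarrow0$, uniformly for $|\dot\nu|=1$ by compactness. Thus $\ns(\Hess\Theta)=3$ for small $\epsilon$.

For (EKL) with the same $\kappa,f$ and $\unu=0$, the Hessian is block diagonal. Its $(\mu,\lambda_1)$ block is negative definite by the above, and its $(\lambda_2,c)$ block is $-\int(\dot\lambda_2-\dot c\,\uv)^2\dif x$. So $\ns(\Hess\Theta)=4$. Neither criterion of \cite{BMR} applies to these two waves. By Theorems \ref{th:spec} and \ref{th:smooth}, they have two positive eigenvalues and are strongly unstable.

\subsection{A doubly degenerate wave}

Take (EKL) with $f=0$ and $\kappa=(3-2v^2)^2$ on $I=(-\frac65,\frac65)$. Then $P=E_0-\frac12c^2(v-v_0)^2$, where $v_0=(c\lambda_2-\lambda_1)/c^2$ and $E_0=\mu-\frac12\lambda_2^2+\frac12c^2v_0^2$. A direct integration gives
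\[
\Theta=\frac{2\pi E_0}c\Big(3-2v_0^2-\frac{E_0}{c^2}\Big).
\]
At $\unu=(\frac12,0,0,1)$ we find $\Hess\Theta=-4\pi\operatorname{diag}(1,0,1,0)$ and $\Theta_{ccc}=12\pi$. So a two-dimensional kernel does occur, and this wave is spectrally stable. A surface as in (C) would be tangent to the kernel. It would then contain a curve tangent to the $c$ axis, along which $\Delta=2\pi(c-1)^3+O((c-1)^4)$ changes sign. Hence (C) fails, and the wave is strongly unstable.

\subsection{The role of analyticity}

Take (EKL) with $f=-\frac12v^2$, an even $\kappa$ on $I=(-2,2)$, and $\unu=(1,0,0,0)$. The action is invariant under a change of sign of $(\lambda_1,\lambda_2)$, and of $(\lambda_2,c)$. On the $\mu$ axis, therefore, $\nabla_{\lambda,c}\Theta=0$ and $\Hess\Theta$ is diagonal. For $\kappa=1$,
\[
\Theta=\frac{2\pi}{\sqrt{1+c^2}}\Big(\mu-\frac{\lambda_2^2}2+\frac{(\lambda_1-c\lambda_2)^2}{2(1+c^2)}\Big),\qquad\Hess\Theta(\unu)=2\pi\operatorname{diag}(0,1,-1,-1).
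\]
Following the classical example of Painlev\'e and Wintner \cite{W}, let $\phi\in C_c^\infty(0,\infty)$ be equal to $\exp(-(\mu-1)^{-2})\sin\frac1{\mu-1}$ near $\mu=1$. For small $\epsilon>0$ we define a smooth $\kappa$ by Abel inversion:
\[
\sqrt{\kappa(v)}=1+\epsilon|v|\,k(v^2/2),\qquad k(s)=\frac2\pi\int_0^s\frac{\phi''(t)}{\sqrt{s-t}}\,\dif t .
\]
Then
\[
\Theta(\mu,0,0,0)=4\int_0^{\sqrt{2\mu}}\sqrt{\kappa(v)(2\mu-v^2)}\,\dif v=2\pi\mu+4\sqrt2\,\epsilon\,\phi(\mu),
\]
and $\Hess\Theta(\unu)$ keeps the same signature and nullity.

The $\mu$ axis can serve as the curve $\nu(k)$ in the proof of Proposition~\ref{pr:C}. By Lemma~\ref{le:red}, $\Pot$ takes both signs arbitrarily close to $0$, on each side of $0$. The wave is orbitally stable by Proposition~\ref{pr:well}, although (ii) and (iii) fail. So Theorem~\ref{th:main} does not extend to $C^\infty$ nonlinearities.

\section*{Appendix}
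\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Lemma \ref{le:red}}\label{a:red}

Let $\mathcal N$ be the kernel of the Hessian. Since $\dif\cG(Z_i(k))=O(|k|^2)$, both immersions are tangent to $\mathcal N$. We reparametrize them as graphs $Z_i(k)=k+y_i(k)$, with $k\in\mathcal N$, $y_i(k)\in\mathcal N^\perp$ and $\dif y_i(0)=0$. Let $e_i=|\nabla\varphi_i(k)|$.

The Hessian is invertible on $\mathcal N^\perp$, so $\|y_1-y_2\|\le C(e_1+e_2)$. The mixed derivative $\partial_y\partial_k\cG$ vanishes at $0$. Hence, as $k\to0$,
\[
\nabla\varphi_1-\nabla\varphi_2=\partial_k\cG(Z_1)-\partial_k\cG(Z_2)+o(e_1+e_2)=o(e_1+e_2).
\]
Thus $e_1$ and $e_2$ are comparable near $0$, and Taylor's formula gives $|\varphi_1-\varphi_2|\le Ce_1^2$. This proves the statement on critical points.

Assume that $\varphi_1\ge0$ near $0$. Its Hessian vanishes at $0$, so for any fixed $t>0$,
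\[
0\le\varphi_1(k-t\nabla\varphi_1(k))\le\varphi_1(k)-te_1^2+o(1)\,t^2e_1^2 .
\]
Therefore $e_1^2\le2\varphi_1/t$ near $0$. Taking $t$ large gives $\varphi_2\ge\frac12\varphi_1$ near $0$. The roles of $\varphi_1$ and $\varphi_2$ are symmetric.\qed

\subsection{Proof of Lemma \ref{le:chan}}\label{a:chan}

We use two classical facts. A semianalytic set that accumulates at the origin contains an analytic arc issuing from it (curve selection). Near the origin, the zeros in $\{q_1>0\}$ of a nonzero analytic function of two variables form finitely many graphs of convergent Puiseux series (Newton--Puiseux). Such series can be differentiated termwise.

\paragraph{Part (a), when the leading term takes a negative value.} Let $\Pot_n$ be the first nonzero homogeneous Taylor polynomial of $\Pot$, of degree $n\ge2$. If it takes a negative value, we choose for $D$ a punctured ball, with $\rho=|q|$, $\be=q/|q|$, $a=n$ and $\delta=1$. The claims follow from Euler's identity and $\dif\be\ge0$. This covers the case of a negative eigenvalue, and the case $d=1$.

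\paragraph{Part (a), when $d=2$ and $\Pot_n\ge0$.} After a rotation, $\Pot<0$ on an arc tangent to the positive $q_1$ axis. We write $q=(\rho,y)$. Then $\Pot_n(1,0)=0$, and there is $\eta_0>0$ with $\Pot_n(1,\eta)>0$ for $0<|\eta|\le\eta_0$.

For small $\rho>0$, the minimum of $\Pot(\rho,\cdot)$ over $|y|\le\eta_0\rho$ is negative and is attained in the interior, on one of finitely many Puiseux branches of $\{\partial_y\Pot=0\}$. The values of $\Pot$ on these branches are Puiseux series, so a single branch $y=\gamma(\rho)$ realizes the minimum for all small $\rho$. Necessarily $\gamma=o(\rho)$. We expand
\[
\Pot(\rho,\gamma(\rho)+z)=\sum_{j\ge0}u_j(\rho)z^j ,
\]
which is a convergent power series in $z$ and a fractional power of $\rho$. Let $a_j\in[0,\infty]$ be the order of $u_j$, and $a=a_0$. The function $\rho^{-n}\Pot(\rho,\gamma+\rho\eta)$ tends to $\Pot_n(1,\eta)$, a nonzero polynomial that vanishes at $0$. So $a>n$, and $a_j+j\le n$ for some $j\ge1$. Consequently
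\[
b=\max_{j\ge1}\frac{a-a_j}j
\]
is attained, rational, and larger than $1$. For a suitable $\delta$, the inverse of an integer, we have $b\ge1+\delta$, $\gamma=O(\rho^{1+\delta})$ and
\[
\Pot(\rho,\gamma(\rho)+\rho^b\eta)=\rho^aG(\rho^\delta,\eta),
\]
with $G$ analytic near $\{0\}\times\R$.

By the choice of $b$, $G(0,\cdot)$ is a nonconstant polynomial. By the choice of $\gamma$, it is bounded below by $G(0,0)<0$. So its degree $j$ is at least $2$, and $G(0,\pm\eta_1)>0$ for some $\eta_1>0$. The relation $a_j+jb=a$ gives $b\le a/2$. For small $\rho_1$ we set
\[
D=\{0<\rho<\rho_1,\ |y-\gamma(\rho)|<\eta_1\rho^b\},\qquad
\be=(1,\phi),\quad\phi=\gamma'(\rho)+b\,\frac{y-\gamma(\rho)}\rho .
\]
Then $\phi=O(\rho^\delta)$, $\phi_\rho=O(\rho^{\delta-1})$ and $\phi_y=b/\rho>0$. This gives \eqref{eq:channel} and the lower bound on $\dif\be$. The field $\be$ is the derivative in $\rho$ at fixed $\eta$, which gives the formula for $\be\cdot\nabla\Pot$. Together with $|\partial_y\Pot|\le C\rho^{a-b}\le C\rho^{a/2}$, it yields the bound on $\nabla\Pot$. The remaining claims hold with $c_0=-\frac12G(0,0)$.

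\paragraph{Part (b).} A nonzero analytic function of one variable has isolated zeros, so $d=2$. After a rotation, $\Pot$ vanishes on a Puiseux arc $y=\gamma(\rho)=o(\rho)$, $\rho>0$. Let $j$ be the least integer for which $u(\rho)=\partial_y^j\Pot(\rho,\gamma(\rho))/j!$ is not identically zero. Since $\Pot\ge0$, $j$ is even and $u>0$ for small $\rho>0$. The function $u$ is a Puiseux series of some order $\ell\ge0$. We choose $\delta$ so that $\gamma/\rho$ and $u/\rho^\ell$ are power series in $\rho^\delta$.

In a neighborhood of the open arc we can write $\Pot=\zeta^j$, where $\zeta$ is analytic, vanishes exactly on the arc, and satisfies $\zeta_y=u^{1/j}$ there. We set $\be=(1,\phi)$ with $\phi=-\zeta_\rho/\zeta_y$, so that $\be\cdot\nabla\Pot=0$. On the arc, $\phi=\gamma'=O(\rho^\delta)$ and
\[
\phi_y=-\frac{\zeta_{\rho y}+\gamma'\zeta_{yy}}{\zeta_y}=-\frac{u'}{ju}=-\frac\ell{j\rho}+O(\rho^{\delta-1}),\qquad
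\phi_\rho=\gamma''-\gamma'\phi_y=O(\rho^{\delta-1}).
\]
Since $\ell\ge0$, the required inequalities hold on the arc. With larger constants they hold, by continuity, on an open neighborhood $D$ of it.\qed

\end{document}
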